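# Analytic three-dimensional structure of the pion with confined dynamical gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the pion in light-front QCD with massless quarks and gluons, letting the holographic confining potential act in every Fock sector. No basis truncation is used. Each Fock component is obtained at its lowest order in the coupling and exactly in the confinement strength $\kappa$, in closed form for any number of gluons of equal helicity. Gluon exchange fixes the longitudinal wave function and leaves the pion massless. We derive the one-gluon density matrix, which gives the gluon transverse-momentum-dependent distribution (TMD) and the generalized parton distribution (GPD) at all $|\xi|<x$. For renormalization scales $\mu\ge1.5\kappa$ we prove that the gluon is narrower than the quark at every $x$. Its momentum-weighted radius is nevertheless larger, by an amount that we express in a scale- and scheme-independent form. At small $x$ the squared gluon radius grows as $\ln(1/x)$, whereas a finite oscillator basis forces it to grow at least as $1/x$.

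## I. Introduction

The pion is both the Goldstone boson of chiral symmetry breaking and the lightest bound state of quarks and gluons. Its GPDs locate these partons in the transverse plane, and its TMDs describe their transverse motion. Both are overlaps of light-front wave functions (LFWFs) [1,2]. Much less is known about the gluon distributions than about the quark ones.

Lan *et al.* [3] computed these distributions in basis light-front quantization (BLFQ), with the $q\bar q$ and $q\bar qg$ sectors. They found the gluon slightly broader than the quark at fixed $x$ and interpreted this as a gluon cloud. Their calculation is at zero skewness and uses a finite basis, a gluon mass of 0.60 GeV and a vertex mass of 5.69 GeV [4]. It has no confining potential in the $q\bar qg$ sector.

Puhan, Sharma and Kumar [5] recently worked in the continuum, attaching the QCD vertex to an assumed valence wave function. They keep both masses, add a damping factor for soft gluons, and also work at zero skewness. A perturbative three-body amplitude is used in Ref. [6] for spin-orbit correlations. Kaur and Mondal [7] reach nonzero skewness, but replace the two quarks by one spectator. We know of no pion calculation in which the gluon is both emitted by the QCD vertex and confined by a potential.

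Here we treat that problem analytically. We extend the transverse potential of Ref. [3] to all sectors. The gluon mass, vertex mass, longitudinal potential and basis can then all be dropped, leaving $\kappa$ and $\alpha_s$. The price is that we work in the chiral limit and expand in $\alpha_s$, while Ref. [3] diagonalizes its truncated Hamiltonian nonperturbatively.

Our method borrows from trapped scale-invariant gases. There, eigenstates are zero-energy solutions multiplied by a Gaussian, and energies measure operator dimensions [8]. The relativistic counterpart is discussed in Ref. [9]. Closed tree-level wave functions for equal-helicity gluons, without confinement, are due to Motyka and Staśto [10]. The rational factor in our $q\bar qg$ amplitude also occurs in the longitudinal photon [11]. What is new is the confined pion solution and the distributions and radius relations that follow from it.

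The gluon results bear on exclusive measurements at electron-ion colliders and on lattice determinations of gravitational form factors [12].

## II. Light-Front Hamiltonian and Wave Functions

Parton $i$ has momentum fraction $x_i$ and transverse position $b_i$, written as a complex number, with $\sum x_i=1$ and $\sum x_ib_i=0$. We write $\bar x=1-x$ for fractions and a star for complex conjugation. An $N$-parton LFWF is integrated with $\prod_{i<N}dx_i\,d^2(b_i-b_N)$. The mass-squared operator is

$$
H=T+V+\kappa^4Z-2\kappa^2,\qquad T=\sum_i\frac{k_{\perp i}^2}{x_i},\qquad Z=\sum_ix_i|b_i|^2 . \tag{1}
$$

Here $V$ contains the interactions of massless QCD in the gauge $A^+=0$ [13], with the counterterm that keeps an isolated quark massless. In the $q\bar q$ sector, $\kappa^4Z-2\kappa^2$ is the holographic potential for the pion [14].

Let a parton with fraction $y$ emit a gluon with $x=y\bar z$. Let $w$ be the position of the gluon relative to the other daughter, and put $m=xz$. Then

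$$
Z=Z_{\rm parent}+m|w|^2,\qquad T=T_{\rm parent}+T_w,\qquad T_w=-\frac4m\,\partial_w\partial_{w^*}.
$$

For a gluon of positive helicity, the vertex of Ref. [13] is, up to a constant phase,

$$
V\psi=\frac{\tilde g\,c\,\mathcal T}{\sqrt x}\,\frac{4\pi}{m}\,\partial_w\delta^2(w)\,\psi_{\rm parent},\qquad \tilde g^2=\frac{\alpha_s}{2\pi^2}, \tag{2}
$$

where $\mathcal T$ is the color charge of the parent. The factor $c$ is $1$ for a quark or antiquark of positive helicity, $z$ for one of negative helicity, and $z^{-1/2}$ for $g_+\to g_+g_+$. Parity gives the negative-helicity gluon. We set $a=\alpha_sC_F/2\pi$.

### A. Fock components

At zero coupling, $H_0=T+\kappa^4Z-2\kappa^2$ is an oscillator in $2N-2$ dimensions. Its levels are $2\kappa^2(N-2+j)$ with $j=0,1,\dots$ Its null space consists of the valence states

$$
\psi_2=\phi(y)\,e^{-\kappa^2Z/2}, \tag{3}
$$

where $y$ is the quark fraction and $\phi$ is arbitrary. For the pion the helicity state is $(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$.

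The $N$-parton component first appears at order $g^{N-2}$. At that order only the terms of $V$ that raise the parton number contribute, and $H_0\psi_N=-(V\psi)_N$. For $N\ge3$ the solution is unique, since $H_0\ge2\kappa^2$.

To find it, let $\mathcal D$ be the degree of homogeneity in the transverse positions. Differentiation gives

$$
e^{\kappa^2Z/2}H_0\,e^{-\kappa^2Z/2}=T+2\kappa^2(\mathcal D+N-2). \tag{4}
$$

The raising terms of $V$ insert either $\partial\delta^2(w)$ or a product of two delta functions. Since $Z$ is quadratic in the new coordinates, these terms commute with the Gaussian. Therefore

$$
\psi_N=e^{-\kappa^2Z/2}\,\Phi_N,\qquad T\Phi_N=-(V\Phi)_N,\qquad \Phi_2=\phi, \tag{5}
$$

provided $\Phi_N$ is homogeneous of degree $2-N$.

Such a solution always exists. By induction the source has degree $-N$, so its Fourier transform divided by $T$ also has degree $-N$. This is integrable at the origin of $2N-2$ dimensions when $N\ge3$, and it transforms back to degree $2-N$. Equation (5) thus holds in every sector, including those with sea quarks.

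Label the quark by 1 and the antiquark by 2, and put $w_i=b_g-b_i$. From $\partial_{w^*}(1/w)=\pi\delta^2(w)$ we obtain, with the normalized color state omitted,

$$
\Phi_3=\sqrt{\frac{a}{\pi x}}\left[\frac{c_1\,\phi(x_1+x)}{w_1}-\frac{c_2\,\phi(x_1)}{w_2}\right]. \tag{6}
$$

### B. Longitudinal dynamics

The function $\phi$ is fixed by degenerate perturbation theory at order $g^2$. We temporarily require gluon fractions to exceed a small $\delta$. There are three contributions.

The first is gluon exchange. A quark with fraction $y'$ emits $x=y'-y$, which the antiquark absorbs. Put $z_1=y/y'$ and $z_2=\bar y'/\bar y$. The adjoint of Eq. (2) differentiates with respect to $w_2^*$ at $w_2=0$, at fixed final separation $r$. The Gaussian is stationary there and $w_1=z_2w_2-r$, so the derivative of $1/w_1$ is $\pi z_2\delta^2(r)$. The gluon helicity sum gives $\sum c_1c_2=z_1+z_2$.

The second is instantaneous exchange [13], which adds $-2$ to this sum. Together they give

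$$
4\pi a\,\delta^2(r)\int dy'\,\frac{z_1+z_2-2}{x^2}\,\phi(y')
=-4\pi a\,\delta^2(r)\int dy'\,\frac{1+1/x}{y'\bar y}\,\phi(y'). \tag{7}
$$

The region $y'<y$ follows by symmetry. Projection on the Gaussian replaces $\delta^2(r)$ by $\kappa^2y\bar y/\pi$. The result is $-4a\kappa^2\int dy'\,\mathcal V(y,y')\phi(y')$, with

$$
\mathcal V(y,y')=\frac{y_<(1-y_>)}{y'\bar y'}\left(1+\frac1{|y-y'|}\right), \tag{8}
$$

where $y_<$ and $y_>$ are the smaller and larger of $y$ and $y'$.

The third contribution is the self-energy. Write $v$ for the vertex and $U=\kappa^4m|w|^2$. After the counterterm is subtracted, the resolvent identity gives a convergent expression:

$$
\begin{aligned}
\langle v|T_w^{-1}-(T_w+U)^{-1}|v\rangle&=\langle T_w^{-1}v|\,U\,|(T_w+U)^{-1}v\rangle\\
&=\int\frac{a\,dx}{\pi x}(1+z^2)\,\kappa^4m\int d^2w\,e^{-\kappa^2m|w|^2/2}
=2a\kappa^2\int\frac{dx}{x}(1+z^2).
\end{aligned} \tag{9}
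$$

The quark and antiquark together contribute $4a\kappa^2[\ln(y\bar y/\delta^2)-3/2]$.

Direct integration gives $\int dy'\,\mathcal V\,y'\bar y'=y\bar y\,[\ln(y\bar y/\delta^2)-3/2]$, which contains the same bracket. The cutoff therefore cancels, and with $\phi=y\bar yf$,

$$
M^2\,y\bar y\,f(y)=4a\kappa^2\int_0^1dy'\,y_<(1-y_>)\left(1+\frac1{|y-y'|}\right)\big[f(y)-f(y')\big]. \tag{10}
$$

The kernel is symmetric and positive. Hence $M^2\ge0$, with equality only for constant $f$. The ground state is

$$
M_\pi^2=0+O(\alpha_s^2),\qquad \phi(y)=\mathcal N\,y\bar y,\qquad \mathcal N=\kappa\sqrt{6/\pi}. \tag{11}
$$

Equation (10) contains the Efremov–Radyushkin–Brodsky–Lepage (ERBL) kernel [13,15], here acting as a mass operator. Its eigenvalues are $2\kappa^2$ times the twist-two anomalous dimensions, as Refs. [8,9] would lead one to expect. The dynamical gluon thus replaces the longitudinal potential.

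### C. Closed forms

Take a quark of positive helicity, an antiquark of negative helicity, and $n$ gluons of positive helicity. Then

$$
\psi_{n+2}=\frac{\mathcal N\tilde g^{\,n}}{\sqrt3}\,e^{-\kappa^2Z/2}\sum_{\rm orderings}
\frac{T^{a_1}\cdots T^{a_n}}{\sqrt{x_{g_1}\cdots x_{g_n}}}\;
\frac{x_{\bar q}\,b_{\bar q}}{(b_{g_1}-b_q)(b_{g_2}-b_{g_1})\cdots(b_{\bar q}-b_{g_n})}. \tag{12}
$$

For $n=0$ this is Eq. (11). For $n\ge1$, each vertex must add one unit of helicity, so only the vertices (2) occur.

To verify Eq. (5), use the $n+1$ differences in the denominator as coordinates. The rational factor has degree $-n$ and is holomorphic apart from one simple pole in each. Acting with $T$ therefore gives a sum over poles of $-(4\pi/m)\partial_w\delta^2(w)$ times the residue.

Each residue is the amplitude with the two neighbors merged, times $\tilde g\,c/\sqrt x$. One reads off $c=1$ at the quark end, $c=z$ at the antiquark end, and $c=z^{-1/2}$ between two gluons. The two orderings of adjacent gluons form the color commutator. The sum is thus $-V\Phi$, as required.

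For one gluon, set $x_1=\bar xu$, $x_2=\bar x\bar u$, $R=b_g/\bar x$ and $s=b_1-b_2$. Then $Z=x\bar x|R|^2+\bar xu\bar u|s|^2$. In the measure $dx\,du\,d^2R\,d^2s$, partial fractions give

$$
\Psi=-\frac\kappa\pi\sqrt{\frac{6a\bar x^3}{x}}\;e^{-\kappa^2Z/2}\sum_{j=1}^2\frac{\nu_j}{s-s_j}, \tag{13}
$$

with $\nu_1=1-\bar x\bar u$, $\nu_2=\bar x\bar u$, $s_1=R/\bar u$ and $s_2=-R/u$. The other gluon helicity follows by exchanging $1\leftrightarrow2$ and conjugating.

To integrate out the quarks we need

$$
\begin{aligned}
K(\alpha,\beta)&=\int\frac{d^2s\;e^{-|s|^2}}{(s-\alpha)^*(s-\beta)}
=\pi\left(\int_{\tau_>}^\infty-\int_0^{\tau_<}\right)\frac{e^{-\tau}\,d\tau}{\tau-\alpha^*\beta}\\
&=\pi e^{-\alpha^*\beta}\Big[E_1(|\alpha|^2-\alpha^*\beta)+E_1(|\beta|^2-\alpha^*\beta)-E_1(-\alpha^*\beta)\Big].
\end{aligned} \tag{14}
$$

Here $\tau_<$ and $\tau_>$ are the smaller and larger of $|\alpha|^2$ and $|\beta|^2$, and $E_1$ is the exponential integral. The first step follows by expanding both denominators in geometric series and averaging over the angle at $|s|^2=\tau$.

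The helicity-summed gluon density matrix is then

$$
\varrho(x',R';x,R)=\frac{12a\kappa^2}{\pi^2}\frac{(\bar x\bar x')^{3/2}}{\sqrt{xx'}}\,
e^{-\kappa^2(x\bar x|R|^2+x'\bar x'|R'|^2)/2}\;{\rm Re}\!\int_0^1\!du\sum_{i,j}\nu_i'\nu_j\,K(\sigma s_i',\sigma s_j), \tag{15}
$$

where $\sigma^2=\kappa^2u\bar u(\bar x+\bar x')/2$. Primed quantities are evaluated at $(x',R')$.

## III. Transverse Momentum-dependent Distributions (TMDs)

As in Ref. [3], we set the gauge links to unity. Each distribution is given at its lowest order, which is $\alpha_s^0$ for the quark and $\alpha_s$ for the gluon:

$$
f_1^q=\frac{6}{\pi\kappa^2}\,e^{-k_\perp^2/(\kappa^2x\bar x)},\qquad
f_1^g=\int\frac{d^2R\,d^2R'}{(2\pi)^2}\,e^{i\vec k_\perp\cdot(\vec R'-\vec R)}\varrho(x,R';x,R). \tag{16}
$$

As $x\to0$, Eq. (6) becomes the field of a color dipole, proportional to $1/w_1-1/w_2$. Its squared Fourier transform is $2(1-\cos\vec k_\perp\!\cdot\vec r)/k_\perp^2$. Averaging over the valence state gives

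$$
xf_1^g\;\to\;\frac{4a}{\pi k_\perp^2}\left[1-\int_0^1dy\,6y\bar y\,e^{-k_\perp^2/(4\kappa^2y\bar y)}\right]. \tag{17}
$$

This is finite at $k_\perp=0$. Color neutrality regulates the infrared without a gluon mass. In contrast to Ref. [3], the distribution does not vanish at small $x$.

### A. The $k_\perp$-moments

For the quark, $\langle k_\perp^2\rangle_q(x)=\kappa^2x\bar x$. The $x$-integrated moments are $\langle k_\perp\rangle_q=9\pi^{3/2}\kappa/128$ and $\langle k_\perp^2\rangle_q=\kappa^2/5$.

For the gluon, the poles of Eq. (6) produce the perturbative tail

$$
xf_1^g\;\to\;\frac{12a}{\pi k_\perp^2}\int_x^1dy\,y\bar y\,(1+z^2),\qquad z=1-x/y. \tag{18}
$$

The gluon moments therefore depend on an ultraviolet cutoff and have no continuum limit.

## IV. Generalized Parton Distributions (GPDs)

For $|\xi|<x<1$, the initial and final fractions are $x_\pm=(x\pm\xi)/(1\pm\xi)$. The relative momentum of the struck parton changes by $\vec D$, with $D^2=-t\,\bar x_+\bar x_-$ for a massless pion. The spectator variables $u$ and $s$ are unchanged.

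With $A_\pm=x_\pm\bar x_\pm$ and the convention $H^g(x,0,0)=g(x)$, the overlap representation [1] gives

$$
H^q(x,\xi,t)=\frac{12A_+A_-}{A_++A_-}\exp\left[\frac{t\,\bar x_+\bar x_-}{2\kappa^2(A_++A_-)}\right], \tag{19}
$$

$$
xH^g(x,\xi,t)=\sqrt{x^2-\xi^2}\int d^2R\;e^{i\vec D\cdot\vec R}\,\varrho(x_-,R;x_+,R). \tag{20}
$$

The terms $i=j$ in Eq. (15) contain $\ln|R-R'|^2$, the usual ultraviolet logarithm. We define Eq. (20) by replacing $|R-R'|$ in this logarithm by $\rho_0=2e^{-\gamma_E}/\mu$. This is equivalent to the cuts $|w_i|>\rho_0$, or to a cutoff $\mu$ on the relative transverse momentum of the splitting.

The square root in Eq. (20) cancels the factor $1/\sqrt{x_+x_-}$ in $\varrho$. The gluon GPD therefore has a finite limit on the line $x=\xi$, which is the line probed by the imaginary parts of exclusive amplitudes.

### A. Impact parameter-dependent GPDs

At $\xi=0$ the gluon density in the transverse plane [2] is $\varrho(x,R;x,R)/\bar x^2$, with $R=b/\bar x$. For the quark, Eq. (19) gives

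$$
q(x)=6x\bar x,\qquad \langle b_\perp^2\rangle^q(x)=\frac{\bar x}{\kappa^2x}. \tag{21}
$$

For the gluon radius it is easiest to return to Eq. (12). Summed over helicities, $|\psi_3|^2=(6a\kappa^2/\pi^2x)\,e^{-\kappa^2Z}\,W$, where

$$
\begin{aligned}
W&=\frac{x_1^2|b_1|^2+x_2^2|b_2|^2}{|w_1|^2|w_2|^2}\\
&=\frac{x_2^2(\bar x_2^2+x_1^2)}{|w_1|^2}+\frac{x_1^2(\bar x_1^2+x_2^2)}{|w_2|^2}
-2x_1x_2(x_1\bar x_1+x_2\bar x_2)\frac{\vec w_1\cdot\vec w_2}{|w_1|^2|w_2|^2},
\end{aligned} \tag{22}
$$

and $Z=x_1\bar x_1|w_1|^2+x_2\bar x_2|w_2|^2-2x_1x_2\,\vec w_1\cdot\vec w_2$. Put $y=\bar x_2$ and $z=1-x/y$, and define

$$
L=\ln\frac{e^{\gamma_E}\mu^2}{4\kappa^2},\qquad \ell=L-\ln(xz),\qquad \lambda=\ln\frac{\bar x_1\bar x_2}{x}=\ln\frac{1-yz}{\bar z}\ge0 .
$$

Let $[\![\,\cdot\,]\!]$ denote integration with $\pi^{-2}d^2w_1\,d^2w_2\,e^{-\kappa^2Z}$, including the cuts. Then

$$
\Big[\!\!\Big[\frac1{|w_1|^2}\Big]\!\!\Big]=\frac{\ell}{\kappa^2y\bar y},\qquad
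\Big[\!\!\Big[\frac{\vec w_1\cdot\vec w_2}{|w_1|^2|w_2|^2}\Big]\!\!\Big]=\frac{\lambda}{\kappa^2x_1x_2},\qquad
[\![\,x_2|w_2|^2W\,]\!]=\frac{\bar y(1+z^2)\ell+z\bar z}{\kappa^4}. \tag{23}
$$

The first and third integrals are Gaussian in the variables $(b_2,w_1)$, for which $Z=(\bar y/y)|b_2|^2+xz|w_1|^2$ and $b_1=-(\bar y/y)b_2-\bar zw_1$. For the second, expand the cross term of $Z$. The angular integrals leave the series of $-\ln(1-x_1x_2/\bar x_1\bar x_2)=\lambda$.

The second moment follows from $|b_g|^2=x_1|w_1|^2+x_2|w_2|^2-Z$, where an insertion of $Z$ is $-\partial/\partial\kappa^2$ at fixed $\rho_0$.

Finally we convert to the $\overline{\rm MS}$ scheme. In $4-2\epsilon$ dimensions the splitting numerator is $1+z^2-\epsilon\bar z^2$, so $(1+z^2)\ell$ becomes $(1+z^2)\ell-\bar z^2$. This term sits at the position of the parent, whose squared radius is $\bar y/(\kappa^2y)$. With $G=y\bar y\,[(1+z^2)\ell-\bar z^2]$ and the symmetry $1\leftrightarrow2$, we obtain

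$$
xg(x)=12a\int_x^1dy\,\big(G-2y\bar y\lambda\big), \tag{24}
$$

$$
\kappa^2\,xg(x)\,\langle b_\perp^2\rangle^g(x)=12a\int_x^1dy\left[\frac{\bar y}{y}G+2y\bar y\lambda+z\bar z-y\bar y(1+z^2)\right]. \tag{25}
$$

The coupling cancels in the radius.

As $x\to0$, Eq. (24) tends to $4a(L+5/3)$. Integrating Eq. (17) up to $k_\perp=\mu\gg\kappa$ gives the same value, which is an independent check. The limits of the radius are

$$
\kappa^2\langle b_\perp^2\rangle^g\simeq\frac{3\ln(1/x)+2L-8/3}{L+5/3}\quad(x\to0),\qquad
\frac{\langle b_\perp^2\rangle^g}{\langle b_\perp^2\rangle^q}\to\frac23\quad(x\to1). \tag{26}
$$

The second follows from the terms in $\ln\bar x$, which are proportional to $\int\bar y\,dy$ in Eq. (24) and to $\int\bar y^2dy$ in Eq. (25).

### B. Ordering of the quark and gluon radii

Radiation is known to shift the transverse profiles of large-$x$ parents to smaller $x$ [16]. Here we can establish an ordering over the whole range, including the finite and interference terms:

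$$
\boxed{\;\langle b_\perp^2\rangle^g(x)<\langle b_\perp^2\rangle^q(x)\quad\text{for all }0<x<1\text{ and all }\mu\ge2e^{-\gamma_E/2}\kappa\;} \tag{27}
$$

The condition on $\mu$ is $L\ge0$.

To prove this, combine Eqs. (21), (24) and (25):

$$
\Xi\equiv\frac{\kappa^2x^2g}{12a}\Big[\langle b_\perp^2\rangle^q-\langle b_\perp^2\rangle^g\Big]
=\int_x^1dy\,(zG-2y\bar y\lambda)-x\int_x^1dy\,\big[z\bar z-y\bar y(1+z^2)\big]. \tag{28}
$$

The last integral equals $x\bar xh-\bar x^3/3$, with $h=-\ln x-\bar x$. The power series of $h$ gives $xh\le\bar x^2/2-\bar x^3/6$. The integral is therefore at most $x\bar x^3/6=x\int_x^1y\bar yz\,dy$. Since $x=y\bar z$,

$$
\Xi\ge\int_x^1dy\,y\bar y\,zF,\qquad F=(1+z^2)\ell-(1+y^2)\bar z^2-\frac{2\lambda}{z}. \tag{29}
$$

We show that $F>0$ for $0<y,z<1$. As $F$ increases with $L$, it is enough to take $L=0$, where

$$
F=-(1+z^2)\ln(yz)-(1+y^2)\bar z^2-\frac2z\ln(1-yz)+(2+z+z^2)\frac{\bar z\ln\bar z}{z}.
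$$

The series of the logarithm give

$$
-\frac2z\ln(1-yz)\ge2y+z^2y^2,\qquad \frac{\bar z\ln\bar z}{z}\ge\frac z2-1,\qquad -z^2\ln z\ge z^2\bar z .
$$

After the first bound is used, the terms that depend on $y$ are

$$
\bar z^2(2y-y^2-\ln y)+(1-\bar z^2)(2y-\ln y)+z^2(y^2-\ln y).
$$

The three functions of $y$ have minima $1$, $C$ and $C/2$ on $(0,1]$, where $C=1+\ln2$. Collecting terms,

$$
F\ge-2-\ln z+2Cz-\tfrac12(C-1)z^2-\tfrac12z^3. \tag{30}
$$

For $z\le4/5$, use $-\ln z\ge2-ez$. The right side is then at least $z(0.668-0.278-0.320)>0$. For $z\ge4/5$, drop $-\ln z$. The right side is then at least $-2+\tfrac32Cz>0.03$.

Hence $F>0$ and $\Xi>0$. Also $G-2y\bar y\lambda\ge y\bar yF$, so $g(x)>0$. This proves Eq. (27).

Weighting by momentum reverses the ordering. Let $\langle b_\perp^2\rangle_A$ be the squared radius averaged with weight $xq(x)$ or $xg(x)$. It equals $4A'(0)/A(0)$ for the corresponding gravitational form factor $A(t)$. Equation (21) gives $\langle b_\perp^2\rangle_A^q=1/\kappa^2$.

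For the gluon, we integrate over $0<x<y<1$. The integrals factorize in $y$ and $z$, except the one containing $\lambda$, for which $\int_0^y\lambda\,dx=-\bar y\ln\bar y$. We find

$$
\iint G=\frac L9+\frac{19}{72},\qquad \iint\frac{\bar y}{y}G=\frac L9+\frac{23}{72},\qquad \iint2y\bar y\lambda=\frac7{72},
$$

and the last two terms of Eq. (25) contribute $-1/36$. Therefore

$$
\langle x\rangle_g=\frac{4a}{3}\Big(L+\frac32\Big),\qquad
\langle b_\perp^2\rangle_A^g=\frac1{\kappa^2}\,\frac{L+7/2}{L+3/2}, \tag{31}
$$

and

$$
\boxed{\;\langle x\rangle_g\Big[\langle b_\perp^2\rangle_A^g-\langle b_\perp^2\rangle_A^q\Big]=\frac{16\,\alpha_s}{9\pi\kappa^2}+O(\alpha_s^2)\;} \tag{32}
$$

At this order, a change of scale or scheme adds a multiple of the quark form factor to the gluon one. Such a term drops out of Eq. (32). Equations (27) and (32) are compatible because the gluons are concentrated at smaller $x$, where both radii are larger.

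### C. Comparison with the finite-basis results

Table I uses the holographic value $\kappa=0.523$ GeV quoted in Ref. [7], with no further fit. Equation (27) then applies for $\mu\ge0.79$ GeV. The charge radius is $\sqrt3/\kappa=0.65$ fm, compared with the measured $0.659(4)$ fm [17]. The decay constant, $f_\pi=\kappa/\pi=166$ MeV, is 28% too large.

**Table I.** Lowest-order results compared with BLFQ.

| Quantity | This work | BLFQ [3] |
|---|---|---|
| $\langle k_\perp\rangle_q$ (GeV) | 0.20 | 0.26 |
| $\langle k_\perp^2\rangle_q$ (GeV$^2$) | 0.055 | 0.087 |
| $\langle b_\perp^2\rangle^q$ (fm$^2$) | 0.285 | 0.35 |
| $\langle b_\perp^2\rangle_A^q$ (fm$^2$) | 0.142 | – |
| $\langle b_\perp^2\rangle_A^g$ at $\mu=2$ GeV (fm$^2$) | 0.227 | – |

The ordering (27) is opposite to that of Ref. [3]. The two Hamiltonians differ, so this is not a contradiction. However, the basis alone restricts the radii, whatever the Hamiltonian.

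Consider an oscillator basis of scale $b_{\rm HO}$ in the variables $\vec k_\perp/\sqrt x$. This is the choice for which the cutoff $N_{\max}$ factorizes the center-of-mass motion [18]. The transformation to Jacobi coordinates preserves the number of quanta. One Jacobi coordinate has $\zeta^2=x|b|^2/\bar x$, and it carries at most $N_{\max}-N$ quanta.

At angular momentum $l$ and radial quantum number at most $p$, the matrix of $b_{\rm HO}^2\zeta^2$ is the recurrence matrix of the Laguerre polynomials. Its eigenvalues are the zeros of $L_{p+1}^{|l|}$. The smallest zero increases with $|l|$ and decreases with $p$ [19]. Every state in the $N$-parton sector therefore obeys

$$
\langle b_\perp^2\rangle(x)\ge\frac{\theta}{b_{\rm HO}^2}\,\frac{\bar x}{x}, \tag{33}
$$

where $\theta$ is the smallest zero of $L_{p+1}$ and $p=\lfloor(N_{\max}-N)/2\rfloor$.

For $N_{\max}=14$ and $b_{\rm HO}=0.29$ GeV [4], one has $\theta=0.2228$ for three partons and $0.1930$ for two. The lower bounds are $0.103\,\bar x/x$ fm$^2$ for the gluon and $0.089\,\bar x/x$ fm$^2$ for a quark in the valence sector. The basis thus imposes a steep rise at small $x$, with a higher floor for the gluon. It cannot reproduce the logarithm in Eq. (26) at fixed $N_{\max}$.

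## V. Conclusion and Outlook

With the transverse confining potential acting on all partons, the pion can be treated analytically in the continuum. Equation (5) gives every Fock component at its lowest order, and Eq. (12) does so explicitly for any number of equal-helicity gluons. The density matrix (15) yields the gluon TMD and the gluon GPD at nonzero skewness.

In this model the gluon is narrower than the quark at each $x$ for $\mu\ge1.5\kappa$. It is broader in the momentum-weighted average, and Eq. (32) states this without reference to a scale or scheme. That combination can be extracted from lattice form factors such as those of Ref. [12].

The results have definite limits. The confining potential is a model, and its constant sets the zeroth-order pion mass. The expansion is at fixed order, so logarithms of $x$, $\bar x$ and $\mu$ are not resummed. We have not computed the $O(\alpha_s)$ correction to the quark distributions, which requires the next order of Eq. (10). The region $|x|<|\xi|$ and polynomiality are not addressed. These extensions, and the inclusion of quark masses, are the natural next steps.
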